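\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\newtheorem{corInt}[thmInt]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Uni}{\mathbf{Uni}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\iso}{\cong}
\newcommand{\wt}{\widetilde}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
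\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Fundamental groups and derived categories of sheaves]{Reconstruction of fundamental groups and aspherical manifolds from derived categories of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the derived category of sheaves of abelian groups on a manifold or a finite polyhedron, taken only as a triangulated category, determines the fundamental group modulo its largest $p$-perfect subgroup, for every prime $p$. For compact spaces it also detects whether this subgroup is trivial and whether the space is aspherical. As a consequence, large classes of closed aspherical manifolds are determined by their derived categories: up to homotopy in all dimensions, and up to homeomorphism outside dimension four. They include tori, nilmanifolds and suitable finite covers of every closed locally symmetric manifold of non-compact type.
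\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A smooth projective variety with ample canonical or anticanonical bundle can be recovered from its derived category of coherent sheaves. This theorem of Bondal and Orlov \cite{BO} led to a long search for derived invariants of varieties. Some natural candidates fail, and the fundamental group is one of them \cite{Sch}.

The corresponding problem in topology has received much less attention. Let $\D(X;\ZZ)$ be the unbounded derived category of all sheaves of abelian groups on a space $X$. Together with its tensor product, the $\infty$-categorical version of $\D(X;\ZZ)$ determines any sober space, by a theorem of Aoki (see \cite[Remark 1.2]{Ha2}). Without the tensor product there is no evident way to find the points or the open sets. Some information does survive. Efimov \cite{Ef} computed the localizing invariants in terms of compactly supported cohomology. Harr \cite{Ha1} and Efimov showed that the compact objects are the compactly supported locally constant sheaves with perfect stalks.

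Recently Harr \cite{Ha2} asked what can be learned about a space from this category alone, and whether it determines reasonable spaces. He proved that graphs, surfaces of finite type and the $3$-sphere are determined among triangulable spaces. As far as we know, these are the only reconstruction theorems of this kind in the literature. Two basic problems come next.
\begin{enumerate}
\item[(P1)] How much of $\pi_1(X)$ is determined by $\D(X;\ZZ)$?
\item[(P2)] Is there a Bondal--Orlov theorem for manifolds of arbitrary dimension?
\end{enumerate}

To state our answers, fix a prime $p$. A group is \emph{$p$-perfect} if it does not map onto $\ZZ/p$. Every group $\pi$ has a largest $p$-perfect subgroup $P_p(\pi)$, which is normal. We call $\pi$ \emph{$p$-hypoabelian} if $P_p(\pi)=1$. Groups that are residually finite $p$-groups are $p$-hypoabelian, and the property passes to subgroups and to extensions.

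Our spaces are Euclidean neighbourhood retracts (ENRs). Topological manifolds and finite polyhedra are examples.

\begin{thmInt}\label{thm:A}
Let $X$ and $Y$ be connected ENRs, let $p$ be a prime and let $R$ be either $\ZZ$ or a field of characteristic $p$. If there is an $R$-linear exact equivalence $\D(X;R)\iso\D(Y;R)$, then
\[
\pi_1(X)/P_p(\pi_1(X))\iso\pi_1(Y)/P_p(\pi_1(Y)).
\]
\end{thmInt}

This is an isomorphism of discrete groups, and not only of completions. The spaces need not be compact, and nothing is assumed about the equivalence. For compact spaces we can say more.

\begin{thmInt}\label{thm:B}
Let $X$ and $Y$ be compact connected ENRs with an exact equivalence $\D(X;\ZZ)\iso\D(Y;\ZZ)$.
\begin{enumerate}
\item If $\pi_1(X)$ is $p$-hypoabelian for some prime $p$, then $\pi_1(X)\iso\pi_1(Y)$.
\item If $X$ is aspherical, then so is $Y$.
\end{enumerate}
If both hypotheses hold, then $X$ and $Y$ are homotopy equivalent.
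\end{thmInt}

Combined with the known cases of the Borel conjecture, this gives a positive answer to (P2).

\begin{corInt}\label{cor:C}
Let $X$ be a closed aspherical manifold of dimension $n\neq4$ whose fundamental group is $p$-hypoabelian for some $p$. If $n\geq5$, assume also that $\pi_1(X)$ is hyperbolic, $\mathrm{CAT}(0)$ or virtually polycyclic. Then every closed connected manifold $Y$ with an exact equivalence $\D(X;\ZZ)\iso\D(Y;\ZZ)$ is homeomorphic to $X$.
\end{corInt}

The following manifolds are covered, up to homeomorphism if $n\neq4$ and up to homotopy if $n=4$ (see Section~\ref{subsec:appl}):
\begin{itemize}
\item tori, nilmanifolds and all closed aspherical manifolds with poly-$\ZZ$ fundamental group;
\item closed nonpositively curved manifolds whose fundamental group embeds in a principal congruence subgroup of prime level of some $\mathrm{GL}_m(\ZZ)$;
\item a finite cover of any given closed locally symmetric manifold of non-compact type, together with all its further finite covers.
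\end{itemize}

Our answer to (P1) is complete for compact spaces with $p$-hypoabelian fundamental group. We do not decide whether the whole fundamental group is a derived invariant in general. The proof lifts a given equivalence to covering spaces, and Proposition~\ref{prop:twist} shows that such a lift need not exist beyond the cover defined by $P_p$.

\subsection*{The strategy of the proofs}

Derived categories of abelian categories have unique enhancements \cite{CS,CNS}. So we may replace the given equivalence by an integral transform $\Phi$ with a kernel $K$ on $X\times Y$, and extend scalars to an algebraically closed field of characteristic $p$.

Conjugation by $\Phi$ preserves the iterated extensions of the identity functor. These are the tensor products with unipotent local systems. They have no negative extensions, so algebra structures on them need no higher coherence data. In characteristic $p$ a finite $p$-cover defines a separable algebra of this kind. It follows that $\Phi$ lifts to all finite $p$-covers.

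The main step is the passage to infinite covers. A lift of $\Phi$ amounts to a direct sum decomposition of the pullback of $K$, with the summands permuted freely by the deck groups. A tower of covers yields finer and finer decompositions, and for an arbitrary sheaf these have no limit. However, the kernel of an equivalence has restriction maps of finite rank, even when it is not constructible. This forces a limit decomposition to exist. We can then repeat the argument on the new covers, transfinitely often, until we reach $P_p$.

For Theorem~\ref{thm:B} we show in addition that, for compact spaces, $\Phi$ preserves locally constant sheaves of arbitrary rank.

\subsection*{Related work}

The closest earlier result is Harr's theorem \cite{Ha2}. It is proved with different tools, namely Tate--Hochschild cohomology and the Gorenstein locus. For the spaces it treats, it allows more general partners than Corollary~\ref{cor:C} does.

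Several of our steps have relatives elsewhere. Rouquier \cite{Ro} obtained derived invariants of varieties by conjugating kernels that deform the diagonal. Equivalences of varieties were lifted to certain finite cyclic covers by Bridgeland--Maciocia \cite{BM} and Lombardi--Popa \cite{LP}. Lemma~\ref{lem:matrix} is akin to the classification of twists of group algebras in \cite{EG}. The finite rank condition goes back to Wilder (see \cite[Section II.17]{Br}), and it appears in persistence theory as q-tameness \cite{CCS}. Thickened diagonals are studied as kernels in \cite{PS}. The example in Section~\ref{subsec:negative} is a spherical twist in the sense of \cite{ST}.

\subsection*{Structure of the paper}

Section~\ref{sec:cat} collects the facts about sheaves that we quote. Section~\ref{sec:tame} proves the finiteness of kernels and the resulting decomposition lemma. These give a lifting criterion in Section~\ref{sec:lift}, which is applied in Section~\ref{sec:A} to prove Theorem~\ref{thm:A}. Section~\ref{sec:B} contains the proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}, followed by the example.

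\subsection*{Notation and conventions}

Throughout, $X$ and $Y$ are connected ENRs with base points, and $\pi:=\pi_1(X)$, $\pi':=\pi_1(Y)$. An ENR is the same as a separable metrizable space that is locally compact, locally contractible and finite dimensional. Hence $\pi$ and $\pi'$ are countable, and connected covering spaces of $X$ and $Y$ are again ENRs. For a subgroup $N\subseteq\pi$ we write $X_N$ for the quotient of the universal cover by $N$.

The letter $k$ denotes a field. For a locally closed subset $C$, the sheaf $k_C$ is the constant sheaf on $C$ extended by zero. All functors are derived, while $\Hom$ and $\End$ are taken in homotopy categories.

\section{The categories of sheaves}\label{sec:cat}

In this section we record standard properties of sheaves, and we pass from triangulated equivalences to integral transforms.

\subsection{Kernels, local systems and covers}

For a commutative ring $R$, let $\Sh(X;R)$ be the derived $\infty$-category of sheaves of $R$-modules. Its homotopy category is $\D(X;R)$. Since $X$ is finite dimensional, it is also the $\infty$-category of sheaves with values in $R$-module spectra. We write $\Sh(X)$ when $R=k$. The following facts can be found in \cite[Sections 7.2 and 7.3]{HTT}, \cite[Section 5.5.5 and Appendix A]{HA}, \cite{Vo} and \cite{HPT}.

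\begin{enumerate}
\item[(S1)] For $C$ compact, $H^i(C;-)$ commutes with direct sums and sequential colimits. For $U$ open, $H^i(U;-)$ commutes with products. The cohomology of a stalk is the colimit of these groups over either the compact or the open neighbourhoods. Isomorphisms are detected on stalks.

\item[(S2)] For a ring map $R\to k$, the category $\Sh(X;k)$ is obtained from $\Sh(X;R)$ by extension of scalars.

\item[(S3)] Sending $K$ to the functor $F\mapsto\pr_{2!}(K\otimes\pr_1^*F)$ identifies $\Sh(X\times Y)$ with the category of $k$-linear colimit preserving functors $\Sh(X)\to\Sh(Y)$. We call $K$ the \emph{kernel} of the functor. For a continuous map $f$, both $f_!$ and $f^*$ have as kernel the constant sheaf on the graph. The monoidal functor $F\mapsto F\otimes-$ corresponds to pushforward along the diagonal. In particular it is fully faithful.

\item[(S4)] The full subcategory $\Loc(X)\subseteq\Sh(X)$ of locally constant objects is closed under colimits, and hence under retracts. It is $k$-linearly equivalent to the category of modules over the dg algebra $C_*(\Omega X;k)$. Homotopic maps to $X$ pull back a locally constant object to isomorphic objects.

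\item[(S5)] Let $u\colon X_N\to X$ be a Galois cover with group $G$. Then $u_!$ is left adjoint to the conservative functor $u^*$, so the objects $u_!F$ generate $\Sh(X)$ under colimits. Moreover $u^*u_!\iso\bigoplus_{g\in G}g_!$. The maps $u^*u_!u^*\to u^*$ and $u_!u^*u_!\to u_!$ given by the counit are the sums of the canonical isomorphisms $g_!u^*\iso u^*$ and $u_!g_!\iso u_!$. If $G$ is finite, then $u_!=u_*$ identifies $\Sh(X_N)$ with the category of modules over the algebra $u_*k$ in $\Sh(X)$.
\end{enumerate}

The last assertion is an instance of the Barr--Beck theorem (see \cite[Proposition 5.29]{MNN}). We use (S3) to identify functors with their kernels. In particular $\End(\Phi)$ means $\End(K)$.

\subsection{From triangulated equivalences to kernels}

We need the following case of the uniqueness of enhancements. The first reference treats Grothendieck categories, and the second all abelian categories.

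\begin{thm}[{\cite[Theorem A]{CS}, \cite[Theorem A]{CNS}}]\label{thm:unique}
Let $\mathcal{A}$ be an $R$-linear Grothendieck category. Then any two $R$-linear dg enhancements of $\D(\mathcal{A})$ are quasi-equivalent.
\end{thm}

\begin{cor}\label{cor:enh}
Assume that there is an $R$-linear exact equivalence $\D(X;R)\iso\D(Y;R)$, and let $R\to k$ be a map to a field. Then there is a $k$-linear equivalence $\Sh(X;k)\to\Sh(Y;k)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:unique} the standard dg enhancements of the two sides are quasi-equivalent. By the comparison of dg categories with $R$-linear $\infty$-categories \cite{Hau,Hei}, there is an $R$-linear equivalence $\Sh(X;R)\to\Sh(Y;R)$. Now apply (S2).
\end{proof}

From now on $\Phi\colon\Sh(X)\to\Sh(Y)$ denotes a $k$-linear equivalence and $K$ its kernel.

\section{Tame sheaves}\label{sec:tame}

Here we show that $K$ satisfies a local finiteness condition, and that this condition allows us to split infinitely many idempotents at once.

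\subsection{Kernels of equivalences are tame}

\begin{definition}
Let $Z$ be an ENR. An object $L\in\Sh(Z)$ is \emph{tame} if the following holds for all $z\in Z$ and $i\in\ZZ$. Every compact neighbourhood $C$ of $z$ contains a compact neighbourhood $C'$ of $z$ such that $H^i(C;L)\to H^i(C';L)$ has finite rank.
\end{definition}

The condition is local, so it is preserved by pullback to a covering space.

\begin{prop}\label{prop:tame}
The kernel $K$ of an equivalence is tame.
\end{prop}

\begin{proof}
Let $I$ be a set. Every neighbourhood $U$ of a point of $X$ contains a connected open neighbourhood whose inclusion in $U$ is null-homotopic. By (S1), the natural map $k_X\otimes k^I\to(k_X)^I$ is therefore an isomorphism.

Let $C'\subseteq C$ be compact subsets of $X$ with $C'$ in the interior of $C$, and let $r\colon k_C\to k_{C'}$ be the restriction map. Products commute with restriction to open sets, so $(k_C)^I$ restricts on $C'$ to the constant sheaf with value $k^I$. The target of $r^I\colon(k_C)^I\to(k_{C'})^I$ is supported on $C'$. Hence $r^I$ factors through the natural map $k_{C'}\otimes k^I\to(k_{C'})^I$.

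Put $F:=\Phi(k_C)$ and $F':=\Phi(k_{C'})$. As a $k$-linear equivalence, $\Phi$ commutes with products and with $-\otimes k^I$. So $\Phi(r)^I$ factors as
\[
F^I\longrightarrow F'\otimes k^I\longrightarrow(F')^I,
\]
where the second map is the natural one.

Now take compact sets $D'\subseteq D$ in $Y$ with $D'$ in the interior $V$ of $D$. Let $f\colon H^i(V;F)\to H^i(D';F')$ be induced by $\Phi(r)$ and restriction. By (S1), the map $f^I$ factors as
\[
H^i(V;F)^I\longrightarrow H^i(D';F')\otimes k^I\longrightarrow H^i(D';F')^I.
\]
Let $I$ be the underlying set of $H^i(V;F)$, and consider the tautological element on the left. Its image in the middle is a finite sum of pure tensors. Thus all values of $f$ lie in one finite dimensional subspace.

By proper base change, the restriction map $H^i(C\times D;K)\to H^i(C'\times D';K)$ is the map $H^i(D;F)\to H^i(D';F')$. It factors through $f$, so it has finite rank.
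\end{proof}

\subsection{Splitting idempotents}

A \emph{Boolean algebra of idempotents} in a ring is a set of commuting idempotents that contains $1$ and is closed under products and under $e\mapsto1-e$.

\begin{lem}\label{lem:split}
Let $L\in\Sh(Z)$ be tame and let $\cB\subseteq\End(L)$ be a countable Boolean algebra of idempotents. Then there is a decomposition $L\iso\bigoplus_tL_t$, indexed by the ultrafilters $t$ of $\cB$, with the following properties.
\begin{enumerate}
\item An element $e\in\cB$ is the projector onto the sum of the $L_t$ with $e\in t$.
\item The projectors onto the $L_t$ depend only on $L$ and $\cB$. Hence an automorphism of the pair $(Z,L)$ that preserves $\cB$ permutes them as it permutes the ultrafilters.
\end{enumerate}
\end{lem}

\begin{proof}
Given $t$, choose a decreasing sequence $e_1\geq e_2\geq\cdots$ in $t$ that is eventually below every element of $t$. Put
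\[
L_t:=\colim\bigl(L\xrightarrow{e_1}L\xrightarrow{e_2}L\longrightarrow\cdots\bigr),
\]
and let $\rho_t\colon L\to L_t$ be the map from the first term. Then $\rho_te=\rho_t$ for $e\in t$. Consequently $\rho_te=0$ for $e\notin t$.

For a vector space $M$ on which $\cB$ acts, set $M_t:=M/\sum_{e\in t}(1-e)M$. If $C\subseteq Z$ is compact, then by (S1) the map $\rho_t$ identifies $H^i(C;L_t)$ with the quotient $H^i(C;L)_t$.

We claim that both maps
\begin{equation}\label{eq:split}
L\xrightarrow{(\rho_t)}\prod_tL_t\longleftarrow\bigoplus_tL_t
\end{equation}
are isomorphisms. Fix $z\in Z$ and $i\in\ZZ$. Open and compact neighbourhoods of $z$ are cofinal in each other. So by (S1), the effect of \eqref{eq:split} on the $i$-th cohomology of the stalks is the colimit of the diagrams
\begin{equation}\label{eq:splitM}
M\longrightarrow\prod_tM_t\longleftarrow\bigoplus_tM_t,\qquad M=H^i(C;L),
\end{equation}
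over the compact neighbourhoods $C$ of $z$.

The kernels and cokernels of the maps in \eqref{eq:splitM} are functors of $M$. They vanish if $M$ is finite dimensional, because commuting idempotents can then be diagonalized simultaneously. By tameness, every $H^i(C;L)$ maps to a later term through a finite dimensional space with an action of $\cB$, namely its image. Hence the kernels and cokernels vanish in the colimit. This proves the claim and (1).

Let $\rho'_t\colon L\to L'_t$ come from another choice of sequence. Since $\rho'_te_n=\rho'_t$ for all $n$, there is a map $\varphi\colon L_t\to L'_t$ with $\varphi\rho_t=\rho'_t$. It induces the identity of $H^i(C;L)_t$ for all $C$ and $i$, so it is an isomorphism. Thus the projections of the product decomposition are unique up to isomorphisms of their targets. They determine the projectors, which proves (2).
\end{proof}

\section{Lifting equivalences to covers}\label{sec:lift}

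In this section we express the existence of a lift of $\Phi$ in terms of idempotents. The field $k$ is still arbitrary.

\subsection{The setting}

Let $N\subseteq\pi$ and $N'\subseteq\pi'$ be normal subgroups with quotients $G$ and $G'$. Let $u\colon X_N\to X$ and $v\colon Y_{N'}\to Y$ be the corresponding covers.

\begin{definition}
A \emph{lift} of $\Phi$ to $(N,N')$ is a $k$-linear equivalence $\wt\Phi\colon\Sh(X_N)\to\Sh(Y_{N'})$ such that $v_!\wt\Phi\iso\Phi u_!$.
\end{definition}

Taking right adjoints shows that a lift also satisfies $\wt\Phi u^*\iso v^*\Phi$.

The functor $\Psi:=v^*\Phi u_!$ has kernel $K_{N,N'}:=(u\times v)^*K$. The group $G\times G'$ acts on the pair $(X_N\times Y_{N'},K_{N,N'})$, and hence on the ring $\End(\Psi)$.

\begin{prop}\label{prop:lift}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ has a lift to $(N,N')$.
\item[(b)] There is a decomposition $\Psi\iso\bigoplus_{s\in S}\Phi_s$ into nonzero summands whose projectors are permuted by $G\times G'$, and each of $G$ and $G'$ acts freely on $S$.
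\end{enumerate}
If they hold, then every $\Phi_s$ is a lift, and $\End(\Psi)$ is the commutative ring $k^S$. Moreover $G$ and $G'$ both act transitively on $S$, so $G\iso G'$.
\end{prop}

\begin{proof}
Assume (a). Then $\Psi\iso v^*v_!\wt\Phi$ compatibly with $G'$, and $\Psi\iso\wt\Phi u^*u_!$ compatibly with $G$. The kernel of $v^*v_!$ is the constant sheaf on the closed set $Y_{N'}\times_YY_{N'}$, whose components are the graphs of the elements of $G'$. So $\End(\Psi)$ is the ring of $k$-valued functions on this set of components. The functor $\Psi$ is the direct sum of the images of the primitive idempotents, and $G'$ permutes these freely. The second isomorphism shows in the same way that $G$ permutes them freely. This proves (b).

Assume (b). The inclusion $\iota_s\colon\Phi_s\to v^*\Phi u_!$ and the two counits give maps
\[
\alpha_s\colon v_!\Phi_s\longrightarrow\Phi u_!,\qquad\beta_s\colon\Phi_su^*\longrightarrow v^*\Phi.
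\]
Let $T\subseteq S$ be a set of representatives for the $G'$-orbits, and consider
\begin{equation}\label{eq:orbits}
(\alpha_s)\colon\bigoplus_{s\in T}v_!\Phi_s\longrightarrow\Phi u_!.
\end{equation}
By (S5), applying $v^*$ gives the map $\bigoplus_{s\in T}\bigoplus_{g'\in G'}g'_!\Phi_s\to\Psi$ whose components are the translates of the $\iota_s$. The component indexed by $(s,g')$ is an isomorphism onto $\Phi_{g's}$. Since $G'$ acts freely, the total map is an isomorphism, and hence so is \eqref{eq:orbits}.

On the other hand $\End(\Phi u_!)=\End(u_!)=H^0(X_N;k)=k$ by (S3), so $\Phi u_!$ is indecomposable. Each $v_!\Phi_s$ is nonzero. Therefore $T$ has one element. As this element can be chosen freely, every $\alpha_s$ is an isomorphism.

For the maps $\beta_s$ we argue in the same way, precomposing with $u_!$ instead of applying $v^*$ and using $\End(v^*\Phi)=k$. We find that $G$ is transitive and that every $\beta_s$ is an isomorphism.

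Let $F\in\Sh(X_N)$ and $E\in\Sh(X)$. Let $f\colon F\to u^*E$ be a morphism with adjoint $f^\flat\colon u_!F\to E$. By naturality of $\iota_s$, the adjoint of $\beta_s\circ\Phi_s(f)$ is $\Phi(f^\flat)\circ\alpha_s$. Hence $\Phi_s$ induces a bijection
\[
\Hom(F,u^*E)\longrightarrow\Hom(\Phi_sF,\Phi_su^*E).
\]
By (S5) every object of $\Sh(X_N)$ is a retract of some $u^*E$, so $\Phi_s$ is fully faithful. Its essential image is closed under retracts and contains all objects $v^*\Phi E$. Thus $\Phi_s$ is an equivalence, and $\alpha_s$ shows that it is a lift.

Finally, $\End(\Phi_s)=H^0(X_N;k)=k$. So the projectors in (b) are exactly the primitive idempotents of the ring computed in the first paragraph. Two groups with commuting simply transitive actions on a nonempty set are isomorphic.
\end{proof}

\subsection{A criterion}

With tameness, it suffices to treat the deck transformations one at a time.

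\begin{prop}\label{prop:crit}
Let $\cE\subseteq\End(K_{N,N'})$ be a countable set of commuting idempotents that is stable under $G\times G'$. Assume the following for every nontrivial element $h$ of $G\times1$ or of $1\times G'$: the object $K_{N,N'}$ is the direct sum of the images of a family of idempotents $e_j\in\cE$ with $e_j\cdot h(e_j)=0$. Then $\Phi$ has a lift to $(N,N')$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:tame}, the object $K_{N,N'}$ is tame. Apply Lemma~\ref{lem:split} to the Boolean algebra generated by $\cE$. Let $S$ be the set of ultrafilters whose summand is nonzero. The corresponding projectors are permuted by $G\times G'$.

Let $t\in S$, and let $h$ and $(e_j)$ be as in the statement. The projection onto the summand indexed by $t$ is nonzero on the image of some $e_j$, so $e_j\in t$. Then $h(e_j)$ belongs to $ht$. It does not belong to $t$, since it is orthogonal to $e_j$. Hence $ht\neq t$, and condition (b) of Proposition~\ref{prop:lift} holds.
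\end{proof}

\section{Reconstruction of the fundamental group}\label{sec:A}

This section contains the proof of Theorem~\ref{thm:A}. Throughout it, $k$ is algebraically closed of characteristic $p$.

\subsection{Finite $p$-covers}

\begin{lem}\label{lem:matrix}
Let $B$ be a finite dimensional separable $k$-algebra. Let $Q$ be a group of automorphisms of $B$ that acts by unitriangular matrices in some basis. If $B^Q=k$, then $B\iso k^d$ for some $d$, and $Q$ permutes the factors transitively.
\end{lem}

\begin{proof}
The algebra $B$ is a product of matrix algebras, and $Q$ is nilpotent of $p$-power exponent. Suppose that some factor is $M_n(k)$ with $n>1$, and let $Q_1\subseteq Q$ be its stabilizer. Then $Q_1$ acts on this factor through a subgroup of $\mathrm{PGL}_n(k)$.

The preimage of this subgroup in $\mathrm{SL}_n(k)$ is a central extension by $\mu_n(k)$, whose order is prime to $p$. It is a nilpotent torsion group, so it is the product of $\mu_n(k)$ and a $p$-group. The latter consists of unipotent matrices. By Kolchin's theorem we may assume that it is upper unitriangular. It then commutes with the matrix unit $E_{1n}$.

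The sum of the translates of $E_{1n}$ over the finite set $Q/Q_1$ is a nonzero nilpotent element of $B^Q$, a contradiction. So $B\iso k^d$, and transitivity follows from $B^Q=k$.
\end{proof}

Let $\cN(\pi)$ be the set of normal subgroups of $\pi$ whose index is a finite power of $p$.

\begin{prop}\label{prop:finite}
There is an isomorphism of partially ordered sets $\theta_\Phi\colon\cN(\pi)\to\cN(\pi')$ such that $\Phi$ has a lift to $(M,\theta_\Phi M)$ for every $M\in\cN(\pi)$. It depends only on the isomorphism class of $\Phi$ and is compatible with composition. If $\Phi$ is induced by a homeomorphism, then so is $\theta_\Phi$.
\end{prop}

\begin{proof}
Let $\Uni(X)\subseteq\Sh(X)$ consist of the finite iterated extensions of $k_X$, that is, of the unipotent local systems of finite rank. These objects are sheaves in degree zero. So $\Uni(X)$ has discrete mapping spaces and is an ordinary monoidal category. By (S3) it is identified with the full monoidal subcategory of endofunctors of $\Sh(X)$ that are finite iterated extensions of the identity.

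Conjugation by $\Phi$ is exact and monoidal. It therefore restricts to a $k$-linear monoidal equivalence
\[
\Ad\colon\Uni(X)\longrightarrow\Uni(Y).
\]
This equivalence preserves short exact sequences, and hence ranks. We do not claim that it respects the symmetries.

Let $M\in\cN(\pi)$, with cover $u\colon X_M\to X$. The algebra $A:=u_*k$ lies in $\Uni(X)$, because representations of a finite $p$-group in characteristic $p$ are unipotent. It is separable, meaning that its multiplication has a bimodule section. Hence $B:=\Ad(A)$ is a separable associative algebra in $\Uni(Y)$, and
\[
\Hom(k_Y,B)=\Hom(k_X,A)=k.
\]
Apply Lemma~\ref{lem:matrix} to a stalk of $B$ and its monodromy group. We get $B\iso v_*k$ as algebras, where $v$ is a connected cover of $Y$ of degree $[\pi:M]$. Deck transformations of $v$ correspond to algebra automorphisms of $B$, and thus to those of $A$. There are $[\pi:M]$ of them, so $v$ is Galois. Let $\theta_\Phi M\in\cN(\pi')$ be the subgroup that defines it.

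Since mapping spaces in $\Uni(Y)$ are discrete, $B\iso v_*k$ is an isomorphism of algebra objects in the $\infty$-categorical sense. So $\Phi$ induces an equivalence from $A$-modules in $\Sh(X)$ to $v_*k$-modules in $\Sh(Y)$ that commutes with the forgetful functors. By (S5) this is a lift.

The last two assertions are clear from the construction, and $\theta_{\Phi^{-1}}$ is inverse to $\theta_\Phi$. Finally, $M$ is the kernel of the monodromy of $A$. It follows that $M_1\subseteq M_2$ if and only if the local system attached to $M_2$ embeds in the one attached to $M_1$. This condition is preserved by $\Ad$.
\end{proof}

\subsection{Infinite covers}

Define normal subgroups $\pi_{(\alpha)}\subseteq\pi$, indexed by the ordinals, by
\[
\pi_{(0)}:=\pi,\qquad
\pi_{(\alpha+1)}:=\bigcap_{M\in\cN(\pi_{(\alpha)})}M,\qquad
\pi_{(\lambda)}:=\bigcap_{\alpha<\lambda}\pi_{(\alpha)}\quad(\lambda\text{ a limit}).
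\]
Since $\pi$ is countable, the series is constant from some countable ordinal on. Its final term is $p$-perfect. Conversely, a $p$-perfect group has trivial image in every finite $p$-group, so every term contains $P_p(\pi)$. Hence the final term is $P_p(\pi)$.

\begin{thm}\label{thm:tower}
The equivalence $\Phi$ has a lift to $(\pi_{(\alpha)},\pi'_{(\alpha)})$ for every ordinal $\alpha$. In particular it has a lift to $(P_p(\pi),P_p(\pi'))$.
\end{thm}

\begin{proof}
It suffices to treat countable ordinals. We use induction, the case $\alpha=0$ being trivial.

\medskip\noindent\emph{Step 1: successor ordinals.}
Assume that $\Phi$ has a lift to $(N,N'):=(\pi_{(\alpha)},\pi'_{(\alpha)})$, and put $(N_1,N'_1):=(\pi_{(\alpha+1)},\pi'_{(\alpha+1)})$. Let $G$, $G'$, $S$ and $\Phi_s$ be as in Proposition~\ref{prop:lift} for $(N,N')$, and let $K_s$ be the kernel of $\Phi_s$. The set $S$ is countable, since $G$ acts transitively on it.

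Proposition~\ref{prop:finite}, applied to $\Phi_s$, gives $\theta_s\colon\cN(N)\to\cN(N')$. The groups $G$ and $G'$ act on these two sets by conjugation. Since $\Phi_{(g,g')s}\iso g'_!\Phi_sg_!^{-1}$, we have
\begin{equation}\label{eq:theta}
\theta_{(g,g')s}=g'\circ\theta_s\circ g^{-1}.
\end{equation}

Fix $s_0\in S$. As $N$, $N'$ and $G$ are countable, there is a countable $G$-stable subset $\cM\subseteq\cN(N)$ that contains $N$, is closed under finite intersections, and satisfies
\[
\bigcap_{M\in\cM}M=N_1,\qquad\bigcap_{M\in\cM}\theta_{s_0}M=N'_1.
\]
By \eqref{eq:theta} and the transitivity of $G$, we have $\theta_s(\cM)=\theta_{s_0}(\cM)$ for all $s$.

For $s\in S$ and $M\in\cM$, consider the pullback of $K_s$ to $X_M\times Y_{\theta_sM}$. By Propositions~\ref{prop:finite} and~\ref{prop:lift}, its endomorphism ring is a finite product of copies of $k$. Each of the groups $N/M$ and $N'/\theta_sM$ permutes its primitive idempotents freely. Pull these idempotents back to $X_{N_1}\times Y_{N'_1}$ and extend them by zero on the summands indexed by $S\setminus\{s\}$. We obtain a finite set
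\[
\cE(s,M)\subseteq\End(K_{N_1,N'_1})
\]
of orthogonal idempotents, whose sum is the projector onto the pullback of $K_s$.

Let $\cE$ be the union of all the $\cE(s,M)$. It is countable. Idempotents with different $s$ are orthogonal. Elements of $\cE(s,M_1)$ and $\cE(s,M_2)$ commute, since both come from the commutative ring attached to $(s,M_1\cap M_2)$. By \eqref{eq:theta}, an element of $\pi\times\pi'$ with image $(g,g')$ carries $\cE(s,M)$ to $\cE((g,g')s,gM)$. So $\cE$ is stable under $\pi\times\pi'$.

We check the remaining hypothesis of Proposition~\ref{prop:crit} for $(N_1,N'_1)$. There are three cases.
\begin{itemize}
\item For an element of $\pi\setminus N$ or of $\pi'\setminus N'$, use the family $\bigcup_s\cE(s,N)$. It consists of the projectors indexed by $S$, and the element fixes none of them.
\item For $\gamma\in N\setminus N_1$, choose $M\in\cM$ with $\gamma\notin M$ and use $\bigcup_s\cE(s,M)$.
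\item For $\gamma'\in N'\setminus N'_1$, choose $M'\in\theta_{s_0}(\cM)$ with $\gamma'\notin M'$ and use $\bigcup_s\cE(s,\theta_s^{-1}M')$.
\end{itemize}
In each case the family gives a direct sum decomposition of $K_{N_1,N'_1}$, and the group element moves every member to a different member. Hence $\Phi$ has a lift to $(N_1,N'_1)$.

\medskip\noindent\emph{Step 2: limit ordinals.}
Let $\lambda$ be a countable limit ordinal. For $\alpha<\lambda$, let $\cE_\alpha$ be the set of projectors given by Proposition~\ref{prop:lift} at stage $\alpha$, pulled back to $X_{\pi_{(\lambda)}}\times Y_{\pi'_{(\lambda)}}$. The union $\cE$ of the $\cE_\alpha$ is countable and stable under $\pi\times\pi'$. Any two of its elements come from the endomorphism ring at a single stage, so they commute.

An element of $\pi\setminus\pi_{(\lambda)}$ lies outside some $\pi_{(\alpha)}$ with $\alpha<\lambda$. It then permutes $\cE_\alpha$ without fixed points. The same holds for $\pi'$, and Proposition~\ref{prop:crit} applies again.
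\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Choose a map from $R$ to an algebraically closed field $k$ of characteristic $p$. Corollary~\ref{cor:enh} provides $\Phi$. By Theorem~\ref{thm:tower} it has a lift to $(P_p(\pi),P_p(\pi'))$. By Proposition~\ref{prop:lift} the two quotient groups are isomorphic.\qed

\section{Reconstruction of aspherical spaces}\label{sec:B}

We now assume that $X$ and $Y$ are compact, and $k$ is again an arbitrary field. We first characterize local systems and then deduce the remaining results.

\subsection{Local systems are preserved}

\begin{prop}\label{prop:loc}
The equivalence $\Phi$ restricts to an equivalence $\Loc(X)\to\Loc(Y)$.
\end{prop}

\begin{proof}
For a compact neighbourhood $W$ of the diagonal $\Delta\subseteq X\times X$, let $T_W$ be the endofunctor with kernel $k_W$. The restriction $k_W\to k_\Delta$ gives a map $T_W\to\id$. We claim that $F\in\Sh(X)$ is locally constant if and only if $T_WF\to F$ has a section for some $W$.

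Since $X$ is a compact ENR, the two projections $q_1,q_2\colon W\to X$ are homotopic when $W$ is small. If $F$ is locally constant, there is then an isomorphism $q_2^*F\to q_1^*F$ by (S4). Its adjoint is a map $F\to q_{2*}q_1^*F=T_WF$. The composite with $T_WF\to F$ is the restriction of that isomorphism to $\Delta$, so it is invertible. This gives a section.

Conversely, assume that a section exists. Every point has a compact neighbourhood $C$ with $C\times C\subseteq W$. Over $C$, the map $T_WF\to F$ factors through the constant sheaf with value $\Gamma(C;F)$. So on the interior of $C$, the object $F$ is a retract of a constant sheaf. By (S4) it is locally constant, and the claim is proved.

Let $W'_1\supseteq W'_2\supseteq\cdots$ be a basis of compact neighbourhoods of the diagonal of $Y$. Let $L_n$ be the kernel of $\Phi^{-1}T_{W'_n}\Phi$. Since $\colim T_{W'_n}=\id$, we have $\colim L_n=k_\Delta$.

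Fix $W$. By (S1), the section $1\in H^0(X\times X;k_\Delta)$ lifts to some $a\in H^0(X\times X;L_n)$. The complement of the interior of $W$ is compact and misses $\Delta$. After increasing $n$ we may therefore assume that $a$ vanishes there. Then $a\colon k_{X\times X}\to L_n$ factors through $k_W$. The composite $k_W\to L_n\to k_\Delta$ sends $1$ to $1$, so it is the restriction map.

Thus $T_W\to\id$ factors through $\Phi^{-1}T_{W'_n}\Phi\to\id$. If $T_WF\to F$ has a section, then so does $T_{W'_n}\Phi F\to\Phi F$. By the claim, $\Phi$ maps $\Loc(X)$ into $\Loc(Y)$. The same argument applies to $\Phi^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

(1) Take $k=\overline{\FF}_p$ and let $\Phi$ be given by Corollary~\ref{cor:enh}. Let $u\colon\wt X\to X$ be the universal cover, and let $v\colon\wt Y\to Y$ be the cover with fundamental group $P_p(\pi')$. Since $P_p(\pi)=1$, Theorem~\ref{thm:tower} gives a lift $\wt\Phi\colon\Sh(\wt X)\to\Sh(\wt Y)$.

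By (S4) and the formula for $u^*u_!$ in (S5), an object $F$ on $\wt X$ is locally constant if and only if $u_!F$ is. The same holds for $v$. Since $v_!\wt\Phi\iso\Phi u_!$, Proposition~\ref{prop:loc} shows that $\wt\Phi$ restricts to an equivalence $\Loc(\wt X)\to\Loc(\wt Y)$.

So the dg algebras $C_*(\Omega\wt X;k)$ and $C_*(\Omega\wt Y;k)$ are derived Morita equivalent over $k$. They therefore have the same Hochschild homology \cite{Ke}. For a connected space $Z$, the group $HH_0(C_*(\Omega Z;k))=HH_0(k[\pi_1(Z)])$ has a basis indexed by the conjugacy classes of $\pi_1(Z)$. Hence $P_p(\pi')$ has one conjugacy class and is trivial. Theorem~\ref{thm:A} now gives $\pi\iso\pi'$.

(2) Let $k$ be $\QQ$ or $\FF_\ell$, for any prime $\ell$. By Corollary~\ref{cor:enh}, Proposition~\ref{prop:loc} and (S4), modules over $C_*(\Omega Y;k)$ are equivalent to complexes over the ordinary ring $k[\pi]$. The free module of rank one is compact, so it corresponds to a perfect complex. A perfect complex over a ring has self-extensions in only finitely many degrees. Hence $H_*(\Omega Y;k)$ is bounded.

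We finish with a classical argument of Serre \cite{Se}. Let $Z$ be the universal cover of $Y$. Its homology is bounded because $Z$ is an ENR. The homology of $\Omega Z$ is bounded because $\Omega Z$ is a component of $\Omega Y$. Let $a$ and $b$ be the top nonzero degrees of $H_*(Z;k)$ and $H_*(\Omega Z;k)$. In the spectral sequence of the path fibration, the nonzero corner term $H_a(Z;k)\otimes H_b(\Omega Z;k)$ survives. This forces $a=b=0$.

Thus $Z$ is acyclic over every prime field, and hence over $\ZZ$. Being simply connected, it is weakly contractible. So $Y$ is aspherical.

The last assertion follows because ENRs have the homotopy type of CW complexes.\qed

\begin{remark}
The proof of (1) uses only an equivalence with coefficients in $\FF_p$. So if $\pi_1(X)$ is a finite $p$-group, it is determined by $\D(X;\FF_p)$. By contrast, a finite $2$-group need not be determined by its group algebra over $\FF_2$ \cite{GMR}.
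\end{remark}

\subsection{Applications}\label{subsec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Theorem~\ref{thm:B}, the closed manifolds $X$ and $Y$ are aspherical and homotopy equivalent. In particular they have the same dimension. The Borel conjecture asserts that such manifolds are homeomorphic. It holds for $n\leq3$, by the classification of surfaces and by geometrization (see \cite{Lu}). For $n\geq5$ it holds when the fundamental group is hyperbolic or $\mathrm{CAT}(0)$ \cite{BL}, or virtually polycyclic \cite{BFL}. Here a $\mathrm{CAT}(0)$ group is one that acts properly, cocompactly and isometrically on a finite dimensional $\mathrm{CAT}(0)$ space.
\end{proof}

It remains to check the examples from the introduction. Poly-$\ZZ$ groups are iterated extensions of $\ZZ$, so they are $p$-hypoabelian for every $p$. The kernel of $\mathrm{GL}_m(\ZZ)\to\mathrm{GL}_m(\ZZ/p)$ is residually a finite $p$-group, as one sees by reducing modulo powers of $p$. Fundamental groups of closed nonpositively curved manifolds are $\mathrm{CAT}(0)$. This covers the first two items.

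For the third we use a theorem of Platonov (see \cite[Chapter 4]{We}). For almost all $p$, a finitely generated linear group in characteristic zero has a subgroup of finite index that is residually a finite $p$-group. All subgroups of the latter are $p$-hypoabelian.

\subsection{A negative result}\label{subsec:negative}

The next proposition shows that Theorem~\ref{thm:tower} cannot be extended to covers beyond $P_p$.

\begin{prop}\label{prop:twist}
Let $X$ be a closed manifold of dimension $n\geq2$ with $H^*(X;k)\iso H^*(S^n;k)$. Then the functor $T$ with kernel $k_{(X\times X)\setminus\Delta}$ is an autoequivalence of $\Sh(X)$. It has a lift to $(N,N')$ only if $N=N'=\pi$.
\end{prop}

\begin{proof}
Let $a$ be the map from $X$ to a point and put $E:=a^*a_*$. The kernel of $E$ is $k_{X\times X}$, and $T$ is the fibre of the counit $E\to\id$. Since $X$ is orientable over $k$, the functor $a_*[n]$ is left adjoint to $a^*$. Let $T'$ be the cone of the unit $\eta\colon\id\to E[n]$.

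We have $E(k_X)=k_X\oplus k_X[-n]$. The triangle identities then give $T(k_X)\iso k_X[-n]$ and $T'(k_X)\iso k_X[n]$. Hence $TE[n]\iso E$, and $TT'$ is the cone of $T\eta\colon T\to E$.

This map is nonzero, for otherwise $E(k_X)$ would be a summand of $TT'(k_X)\iso k_X$. Moreover $\Hom(T,E)=H^0((X\times X)\setminus\Delta;k)=k$. So $T\eta$ is a nonzero multiple of the natural map, and $TT'\iso\id$. The kernel of $T$ is symmetric, so exchanging the two factors yields a left inverse too. Thus $T$ is an equivalence.

The preimage of $\Delta$ in the connected manifold $X_N\times X_{N'}$ has codimension $n\geq2$, so its complement is connected. The pullback of the kernel therefore has endomorphism ring $k$. By Proposition~\ref{prop:lift}, a lift exists only if both deck groups are trivial.
\end{proof}

For instance, $X$ may be the Poincar\'e sphere or a hyperbolic integral homology $3$-sphere. Then $P_p(\pi)=\pi\neq1$ for every $p$, and Theorem~\ref{thm:A} says nothing. The proposition concerns the lifting of one equivalence, so it leaves the following problem open.

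\begin{qn}
Are there closed manifolds $X$ and $Y$ with $\D(X;\ZZ)\iso\D(Y;\ZZ)$ and non-isomorphic fundamental groups?
\end{qn}

By Theorem~\ref{thm:B}, both groups in such an example would contain a nontrivial $p$-perfect subgroup for every prime $p$.

\end{document}
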